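\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}

\title{Perelman's entropy and doubling under nonnegative spectral Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudoin and Garofalo deduced volume doubling on complete $n$-manifolds with $\Ric\ge0$ from a lower bound for the heat contained in a ball. We assume only that $-\gamma\Delta+\Ric\ge0$, with no bound on the positive supersolutions of this operator. The heat estimate then holds exactly when $\gamma<4/(n-1)$. Volume doubling holds exactly when $\gamma<\min\{n,4\}/(n-1)$, in an entropic form and in a geometric form, each of which gives the classical property when $\Ric\ge0$. In the latter range Perelman's entropy, with a finite dimension parameter, is monotone. For geodesic balls, uniform doubling fails for every $\gamma>0$ and $n\ge3$.
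\end{abstract}

\section{Introduction}

Let $(\M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$, with volume $\mu$, heat semigroup $P_t=e^{t\Delta}$ and heat kernel $p(x,y,t)$. Much of the analysis on manifolds with $\Ric\ge0$ rests on the inequality
\begin{equation}\label{D}
\mu(B(x,2r))\le C\mu(B(x,r)),\qquad x\in\M,\ r>0.
\end{equation}
Baudoin and Garofalo \cite{BG} proved it by a semigroup argument, whose central step is the estimate
\begin{equation}\label{HB}
P_{Ar^2}(\mathbf 1_{B(x,r)})(x)\ge K>0,\qquad x\in\M,\ r>0.
\end{equation}
Their method also yields the inequality of Li and Yau \cite{LY} and the estimates of Ni \cite{Ni} for Perelman's entropy.

When $\Ric\ge0$ the best constants in \eqref{D} and \eqref{HB} are given by the theorems of Bishop--Gromov and Cheeger--Yau \cite{CY}. What can be improved is the hypothesis. There are extensions to sub-Riemannian manifolds \cite{BBG}, to integral Ricci bounds \cite{PW} and to Kato bounds \cite{C}. The closest to our work is that of Carron, Mondello and Tewodrose \cite{CMT}. Let $\rho(x)$ be the least eigenvalue of $\Ric_x$. In scale invariant form their assumption is $\sup_x\int_0^\infty P_t\rho_-(x)\,dt<1/(n-2)$. For some $\gamma<1/(n-2)$ it provides a function $u$ with
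\begin{equation}\label{u}
\gamma\Delta u\le\rho u
\end{equation}
which lies between two positive constants. Their estimates depend on these constants.

In this paper we remove the bounds on $u$ and find the optimal values of $\gamma$. Our only assumption is
\begin{equation}\label{S}\tag{$S_\gamma$}
\int_\M\big(\gamma|\nabla\phi|^2+\rho\phi^2\big)d\mu\ge0,\qquad\phi\in C_0^\infty(\M).
\end{equation}
For $\gamma=0$ this says $\Ric\ge0$. For $\gamma>0$ it is equivalent to the existence of a positive $C^2$ solution of \eqref{u}, see \cite{FS}. Spectral conditions of this type are known to give diameter and total volume bounds \cite{SY,CR,AX}, isoperimetric inequalities on surfaces \cite{X} and, for $\gamma<4/(n-1)$, splitting theorems \cite{APX,CMMR} and eigenvalue bounds \cite{J}. To our knowledge, neither \eqref{HB} nor the entropy estimates were known under \eqref{S} alone for any $\gamma>0$ when $n\ge3$. We set
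\[
\gamma_n=\frac{\min\{n,4\}}{n-1},
\]
which exceeds $1/(n-2)$ for $n\ge3$, and prove the following. All constants depend only on $n$ and $\gamma$.

\begin{itemize}
\item If $\gamma<\gamma_n$, Perelman's entropy is monotone for a finite dimension parameter $N$. Moreover the entropic volume
\[
\mathcal V(x,r)=\exp\Big(-\int_\M p(x,y,r^2)\ln p(x,y,r^2)\,d\mu(y)\Big)
\]
satisfies $\mathcal V(x,R)\le(R/r)^N\mathcal V(x,r)$ for $r\le R$ (Theorem \ref{T:entropy}). When $\Ric\ge0$, the Gaussian bounds of \cite{LY} show that $\mathcal V(x,r)$ is comparable to $\mu(B(x,r))$.
\item If $\gamma<4/(n-1)$, then \eqref{HB} holds, with a Gaussian bound for the heat outside the ball (Theorem \ref{T:ball}).
\item If $\gamma<\gamma_n$, the Riemannian volume is doubling on a family of sets $\Omega_u(x,r)\subset B(x,r)$ attached to any smooth positive solution of \eqref{u} (Theorem \ref{T:vol}). The case $u=1$ is \eqref{D}.
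\end{itemize}
Each of the three ranges is optimal in every dimension, and each theorem fails at the endpoint.

One would like to have \eqref{D} itself under \eqref{S}. This is false for all $n\ge3$ and all $\gamma>0$ (Proposition \ref{P:no}), so some change in the notion of ball or of volume is necessary. For $\gamma<\gamma_n$, \eqref{D} does hold as soon as the heat kernel satisfies the on-diagonal upper bound (Theorem \ref{T:diag}). We do not settle \eqref{D} for surfaces, and we do not compute the best $N$.

\section{Integral gradient estimates and Perelman's entropy}

We write $m=n-1$. Integrals are over $\M$ with respect to $\mu$ unless otherwise indicated, and $c,C$ denote positive constants depending only on $n$ and $\gamma$. By completeness there are compactly supported Lipschitz functions $0\le\chi\le1$ which increase to $1$ and satisfy $\|\nabla\chi\|_\infty\to0$. We refer to this limit as $\chi\uparrow1$. We set
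\[
I(v)=\int\frac{|\nabla v|^2}{v},\qquad H(v)=-\int v\ln v,\qquad p_t=p(x,\cdot,t).
\]
Condition \eqref{S} is invariant under scaling of the metric. It extends to compactly supported Lipschitz functions.

\subsection{Bochner's formula}

Let $v$ be of class $C^2$, let $w=|\nabla v|$, and let $\psi\ge0$ be Lipschitz with compact support. Integrating Bochner's formula, first for smooth $v$ and then by approximation, we have
\begin{equation}\label{B}
\int\psi\big(|\nabla^2v|^2+\rho w^2\big)\le\int\Big(\psi(\Delta v)^2+\langle\Delta v\,\nabla v-w\nabla w,\nabla\psi\rangle\Big).
\end{equation}
Where $w>0$, put $\nu=\nabla v/w$ and $a=\nabla^2v(\nu,\nu)$, and let $\tau$ be the length of the component of $\nabla w$ orthogonal to $\nu$. The Cauchy--Schwarz inequality on $\nu^\perp$ gives the refined Kato inequality
\begin{equation}\label{K}
|\nabla w|^2=a^2+\tau^2,\qquad|\nabla^2v|^2\ge a^2+2\tau^2+\frac{(\Delta v-a)^2}{m}.
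\end{equation}
On $\{w=0\}$ both $\nabla w$ and $\nabla^2v$ vanish almost everywhere, and we put $a=\tau=0$. The use of \eqref{K} together with a spectral inequality is classical for harmonic functions, see \cite{LW}.

\subsection{The basic integral inequality}

The following estimate takes the place of the Li--Yau inequality. Its proof removes a cross term by adding a divergence, as in \cite{GS}.

\begin{theorem}\label{T:key}
Assume \eqref{S} with $\gamma<\gamma_n$. Every smooth positive $v\in L^1(\M)$ satisfies
\[
\int v|\nabla\ln v|^4\le C\int\frac{(\Delta v)^2}{v}.
\]
\end{theorem}

\begin{proof}
Let $z=\sqrt v$, and let $w,a,\tau$ refer to the function $z$. Put
\[
b=\frac{w^2}{z},\qquad e=\Delta z+b,\qquad\xi=a-b.
\]
Then $16b^2=v|\nabla\ln v|^4$ and $4e^2=(\Delta v)^2/v$. Also
\begin{equation}\label{div}
\dv(b\nabla z)=b(e+2\xi).
\end{equation}
Let $\eta\ge0$ be Lipschitz with compact support. We apply \eqref{B} to $z$ with $\psi=\eta^2$, and \eqref{S} to $\eta w$. With $Z^2=b^2+\xi^2+\tau^2$, inequality \eqref{K} gives
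\[
\int\eta^2Q\le C\int\Big(\eta|\nabla\eta|\,w\,(Z+|e|)+w^2|\nabla\eta|^2\Big),
\]
where
\begin{align*}
Q&=(1-\gamma)(b+\xi)^2+(2-\gamma)\tau^2+\frac{(e-2b-\xi)^2}{m}-(e-b)^2\\
&\ge\Big(\frac4m-\gamma\Big)b^2+\Big(\frac nm-\gamma\Big)\xi^2+(2-\gamma)\tau^2+\Big(2-2\gamma+\frac4m\Big)b\xi-C|e|(Z+|e|).
\end{align*}
The first three coefficients are positive because $\gamma<\gamma_n\le2$. By \eqref{div},
\[
\Big|\int\eta^2b\xi\Big|\le\int\big(\eta^2b|e|+\eta|\nabla\eta|\,wb\big).
\]
Young's inequality now yields $\int\eta^2Z^2\le C\int(\eta^2e^2+w^2|\nabla\eta|^2)$. Take $\eta=\chi^2$. For $\delta>0$,
\[
w^2|\nabla\eta|^2=4\chi^2bz|\nabla\chi|^2\le\delta\chi^4b^2+4\delta^{-1}v|\nabla\chi|^4.
\]
Choosing $\delta$ small and letting $\chi\uparrow1$ completes the proof.
\end{proof}

\subsection{Estimates for time derivatives}

In this subsection and the next we assume \eqref{S} with $\gamma<\gamma_n$. The right-hand side in Theorem \ref{T:key} is easily bounded for time averages of $P_tf$. We use this to pass to fixed times.

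\begin{lemma}\label{L:an}
For $t>0$ one has $\|\Delta P_t\|_{L^1\to L^1}\le C/t$.
\end{lemma}

\begin{proof}
Fix the square $\kappa$ of a real function in $C_0^\infty(0,1)$, with $\int\kappa\,dt=1$. For $\omega\in\R$ let
\[
T_\omega=\int_0^1\kappa(t)e^{i\omega t}P_t\,dt.
\]
Take $0\le f\in C_0^\infty(\M)$ with $\int f=1$, and put $h=T_0f$. Since $\Delta h=-\int_0^1\kappa'P_tf\,dt$, we have
\[
\frac{(\Delta h)^2}{h}\le\int_{\{\kappa>0\}}\frac{\kappa'^2}{\kappa}P_tf\,dt.
\]
Theorem \ref{T:key} and the Cauchy--Schwarz inequality give $I(h)\le C$.

Write $T_\omega f=\zeta h$, so that $|\zeta|\le1$. Integration by parts in $t$ gives $\Delta(\zeta h)=-i\omega\zeta h-k$ with $\|k\|_1\le C$. We multiply by $\chi^2\bar\zeta$, where $|\nabla\chi|\le1$, and set $E=\int\chi^2h|\nabla\zeta|^2$. This gives
\[
E-i\omega\int\chi^2h|\zeta|^2=\int\Big(\chi^2k\bar\zeta-\chi^2\zeta\,\nabla h\cdot\nabla\bar\zeta-2\chi\bar\zeta\,\nabla\chi\cdot(h\nabla\zeta+\zeta\nabla h)\Big).
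\]
The right-hand side has modulus at most $C+C\sqrt E$. Real parts give $E\le C$, and then imaginary parts give $|\omega|\int h|\zeta|^2\le C$. Thus $\|T_\omega f\|_1\le C|\omega|^{-1/2}$. By linearity and density,
\[
\|T_\omega\|_{L^1\to L^1}\le C(1+|\omega|)^{-1/2}.
\]
Let $\kappa_5$ be the fifth convolution power of $\kappa$. The Fourier transform of $t\mapsto\kappa_5(t)P_tf$ is $T_\omega^5f$. Since $|\omega|(1+|\omega|)^{-5/2}$ is integrable, Fourier inversion gives $\|\partial_t(\kappa_5P_tf)\|_1\le C\|f\|_1$. This proves the lemma at a fixed time where $\kappa_5>0$. The other times follow by scaling the metric.
\end{proof}

\begin{proposition}\label{P:grad}
Let $f\ge0$, $\int f=1$ and $v=P_tf$. Then
\begin{equation}\label{grad}
I(v)^2+\int v|\nabla\ln v|^4+\int\frac{(\Delta v)^2}{v}\le\frac Ct\|\Delta P_{t/4}f\|_1\le\frac C{t^2}.
\end{equation}
The bound $C/t^2$ also holds for $v=p_t$.
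\end{proposition}

\begin{proof}
Fix $y$, and let $F(s)=P_sf(y)$ and $M=\sup_{|s-t|\le t/2}|F''(s)|$. A variant of Glaeser's inequality \cite{G} reads
\[
\frac{F'(t)^2}{F(t)}\le2M+\frac4t|F'(t)|.
\]
To see this when $F'(t)\ne0$, let $\sigma=2F(t)/|F'(t)|$. If $\sigma>t/2$, the second term bounds the left-hand side. Otherwise Taylor's formula and $F\ge0$ give $\sigma|F'(t)|\le F(t)+M\sigma^2/2$, and the first term does.

Now $M\le|F''(t)|+\int_{t/2}^{3t/2}|F'''|\,ds$. Integrating in $y$ and using Lemma \ref{L:an}, we obtain \eqref{grad} for the third term. The other two follow from Theorem \ref{T:key}. For the heat kernel, write $p_t=P_{t/2}p_{t/2}$.
\end{proof}

\subsection{Monotonicity and entropic doubling}

As no bound on the volume growth is available, we first show that the entropy is finite.

\begin{lemma}\label{L:H}
Let $\phi\ge0$ be Lipschitz with compact support and $\|\phi\|_2=1$. Put $f=\phi^2$ and $\lambda=\|\nabla\phi\|_2^2$. Then $P_tf\ln P_tf\in L^1$ and
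\begin{equation}\label{H}
H(P_tf)-H(f)=\int_0^tI(P_sf)\,ds\le C+C\ln(1+\lambda t).
\end{equation}
\end{lemma}

\begin{proof}
We have $(P_t\phi)^2\le P_tf$, $\ 1-\|P_t\phi\|_2^2\le2\lambda t$ and $\|P_t\phi-\phi\|_2^2\le\lambda t$. Hence
\[
\|P_tf-f\|_1\le\min\{2,\ 2\lambda t+2\sqrt{\lambda t}\}\le4\sqrt{\lambda t}.
\]
By Lemma \ref{L:an}, the series $\Delta P_tf=\sum_{j\ge0}\Delta P_{2^jt}(f-P_{2^jt}f)$ has $L^1$ norm at most $C\sqrt{\lambda/t}$. Therefore \eqref{grad} gives
\[
tI(P_tf)\le C\min\{1,(\lambda t)^{1/4}\},
\]
which proves the inequality in \eqref{H}.

For the identity, let $0<\ve<1$ and define $\Theta_\ve$ by $\Theta_\ve(0)=0$ and
\[
\Theta_\ve'(s)=-1-\ln\min\{\max\{s,\ve\},\ve^{-1}\}.
\]
For $v=P_tf$ both $\Delta v$ and $|\nabla v|$ are integrable, so that
\[
\frac d{dt}\int\Theta_\ve(v)=\int_{\{\ve<v<1/\ve\}}\frac{|\nabla v|^2}{v}.
\]
We integrate in time and let $\ve\to0$. Since $\Theta_\ve(s)\ge-s-s^2$ and $v\in L^1\cap L^2$, Fatou's lemma gives $v\ln v\in L^1$. Since $|\Theta_\ve(s)|\le s+s|\ln s|$, dominated convergence then gives the identity.
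\end{proof}

\begin{theorem}\label{T:entropy}
Assume \eqref{S} with $\gamma<\gamma_n$. There is $N=N(n,\gamma)$ such that, for every $x\in\M$, the entropy $H(p_t)$ is finite,
\begin{equation}\label{F}
\frac d{dt}H(p_t)=I(p_t)\le\frac N{2t},
\end{equation}
and Perelman's entropy $\mathcal W_t=tI(p_t)+H(p_t)-\frac N2\ln t$ is nonincreasing. In particular $\mathcal V(x,r)/r^N$ is nonincreasing in $r$.
\end{theorem}

\begin{proof}
Take $f$ as in Lemma \ref{L:H}, supported near $x$. The local parabolic Harnack inequality in the first variable of $p$ gives $p_t\le C_{x,t}P_{2t}f$ on $\M$. The function $s\ln(1+1/s)$ is increasing and concave, and $p_t\in L^1\cap L^2$. Hence $p_t\ln p_t\in L^1$. The proof of the identity in \eqref{H} now applies with $p_s$ in place of $f$.

Let $q=|\nabla\ln p_t|^2$ and $k=\Delta p_t/p_t$. An integration by parts gives
\[
\frac d{dt}\int\chi p_tq=\int\chi p_t(qk-2k^2)-2\int k\langle\nabla\chi,\nabla p_t\rangle.
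\]
By \eqref{grad} we may integrate in time and let $\chi\uparrow1$. Thus $I(p_t)$ is locally Lipschitz, with derivative at most $C/t^2$. Since $I(p_t)\le C/t$, we obtain \eqref{F} and
\[
\mathcal W_t'=2I(p_t)+t\frac d{dt}I(p_t)-\frac N{2t}\le0
\]
for a suitable $N$.
\end{proof}

\subsection{Optimality of the range}\label{SS:opt}

Hyperbolic space has $\rho=-m$ and bottom of the spectrum $m^2/4$. It therefore satisfies \eqref{S} with $\gamma=4/m$. There $I(p_t)=4\|\nabla\sqrt{p_t}\|_2^2\ge m^2$, so \eqref{F} fails.

Now let $\gamma=n/m$. On $\{s\ge1\}$ consider the cusp
\[
g=ds^2+\varphi(s)^2g_{\mathbb S^m},\qquad\varphi(s)=\ve s^{-1/m}.
\]
For small $\ve$ one has $\rho=-\gamma/s^2$, and the volume element is a multiple of $ds/s$. For $\psi$ vanishing near infinity,
\[
\int_1^\infty\Big(\psi'^2-\frac{\psi^2}{s^2}\Big)\frac{ds}s=\int_1^\infty\Big(\psi'-\frac\psi s\Big)^2\frac{ds}s-\psi(1)^2.
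\]
So the cusp contributes at least $-\gamma\int_{\{s=1\}}\phi^2$ to the form in \eqref{S}. Close it at $s=1$, in a $C^1$ manner, with a cap of a round sphere. The radius of the sphere is comparable to $\ve$, and the cap is nearly a hemisphere. By the trace inequality and scaling, the form on the cap is at least $c\ve^{-1}\int_{\{s=1\}}\phi^2$. Thus \eqref{S} holds for small $\ve$, with half of the form on the cap to spare. It persists if we smooth $\varphi$ in a thin layer inside the cap, keeping $\varphi''$ bounded.

Suppose $I(p_t)\le N/(2t)$ on this manifold for all $x$ and $t$. By Cauchy--Schwarz, $I(P_tf)\le N\|f\|_1/(2t)$ for $f\ge0$. The radial functions
\[
v_L(s,t)=P_{L^2t}\mathbf 1_{\{L\le s\le2L\}}(Ls)
\]
lie in $[0,1]$ and solve $v_t=v_{ss}-v_s/s$ for $s>1/L$. They dominate the Dirichlet solution on $(1,2)$ with initial value $1$. As $L\to\infty$, a subsequence therefore converges locally smoothly to a positive solution $v$ on $(0,\infty)^2$. By Fatou's lemma, $\psi=\sqrt{v(\cdot,1)}$ satisfies $\int_0^\infty(\psi^2+\psi'^2)\,ds/s<\infty$. Hence $\psi(0^+)=0$ and
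\[
v(s,1)\le\frac{s^2}2\int_0^s\psi'(\sigma)^2\frac{d\sigma}\sigma=o(s^2).
\]
On the other hand, $v/s^2$ is a positive radial solution of the heat equation on $\R^4\setminus\{0\}$. By the minimum principle, applied after adding $\delta s^{-2}$ with $\delta\to0$, it is bounded below by a positive constant near $s=0$, $t=1$. This contradiction shows that Theorem \ref{T:entropy} fails at $\gamma=\gamma_n$ in every dimension.

\section{Gaussian concentration}

This section is devoted to the following extension of \eqref{HB}. We denote by $\tau(x,r)$ the exit time from $B(x,r)$ of the diffusion generated by $\Delta$.

\begin{theorem}\label{T:ball}
Assume \eqref{S} with $\gamma<4/(n-1)$. For all $x\in\M$ and $r,t>0$,
\[
1-P_t(\mathbf 1_{B(x,r)})(x)\le\mathbb P_x\big(\tau(x,r)\le t\big)\le e^{1-cr^2/t}.
\]
In particular $\M$ is stochastically complete, and \eqref{HB} holds with $K=1/2$ and $A=A(n,\gamma)$.
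\end{theorem}

The range is optimal. Indeed, on any manifold
\begin{equation}\label{CS}
\big(P_{Ar^2}(\mathbf 1_{B(x,r)})(x)\big)^2\le p(x,x,2Ar^2)\,\mu(B(x,r)),
\end{equation}
and on hyperbolic space the right-hand side tends to $0$ as $r\to\infty$.

For $n=2,3$ this range is larger than that of Theorem \ref{T:entropy}, so the proof cannot use the entropy. We rely on a second integral inequality.

\begin{lemma}\label{L:cubic}
Assume \eqref{S} with $\gamma<4/m$. Let $v>0$ be of class $C^2$ in an open set $U$, let $w=|\nabla v|$, and suppose $|\Delta v|\le w$. For every Lipschitz $\eta\ge0$ with compact support in $U$,
\[
\int\eta^2\frac{w^3}{v^2}\le C\mathcal E,\qquad\text{where }\ \mathcal E=\int\big(\eta^2|\Delta v|+w|\nabla\eta|^2\big).
\]
\end{lemma}

\begin{proof}
We use \eqref{B} with $\psi=\eta^2/(w+\ve)$. By \eqref{K},
\[
|\nabla^2v|^2\ge\Big(1+\frac1m\Big)|\nabla w|^2-2|\nabla w||\Delta v|.
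\]
Furthermore $w|\nabla\psi|\le\psi|\nabla w|+2\sqrt{\psi w}\,|\nabla\eta|$ and $\psi(\Delta v)^2\le\eta^2|\Delta v|$. For each $\delta>0$ we obtain
\[
\Big(\frac1m-\delta\Big)\int\psi|\nabla w|^2+\int\rho\psi w^2\le C_\delta\mathcal E.
\]
Condition \eqref{S} for $\phi=\eta\sqrt{w+\ve}$ gives
\[
-\int\rho\eta^2(w+\ve)\le\Big(\frac\gamma4+\delta\Big)\int\psi|\nabla w|^2+C_\delta\int(w+\ve)|\nabla\eta|^2.
\]
Note that $|\eta^2(w+\ve)-\psi w^2|\le2\ve\eta^2$. We add the two inequalities, fix $\delta$ small and let $\ve\to0$. This yields
\[
\int_{\{w>0\}}\eta^2\frac{|\nabla w|^2}{w}\le C\mathcal E.
\]
Finally, integrating the divergence of $\eta^2w\nabla v/v$,
\[
\int\eta^2\frac{w^3}{v^2}\le\int_{\{w>0\}}\frac{\eta w^{3/2}}{v}\Big(\eta\frac{|\nabla w|}{\sqrt w}+\eta\sqrt{|\Delta v|}+2\sqrt w\,|\nabla\eta|\Big).
\]
The Cauchy--Schwarz inequality gives the conclusion.
\end{proof}

The resolvent kernel need not satisfy $|\Delta v|\le|\nabla v|$. We shall compare it with the solution of a nonlinear equation which does.

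\begin{proof}[Proof of Theorem \ref{T:ball}]
We claim that
\begin{equation}\label{exit}
\mathbb E_xe^{-\tau(x,2R)}\le C/R,\qquad R\ge1.
\end{equation}
Choose a smooth connected domain $D$ with $\overline{B(x,R)}\subset D\subset B(x,2R)$. If $D=\M$ the exit time is infinite, so we assume $\partial D\ne\emptyset$. Let $0\le f\in C_0^\infty(B(x,R/4))$ with $\int f=1$. We first find a positive solution of
\begin{equation}\label{nl}
-\Delta v+\min\{v,|\nabla v|\}=f\ \text{ in }D,\qquad v=0\ \text{ on }\partial D.
\end{equation}
For measurable $0\le V\le1$, let $v_V$ solve the Dirichlet problem $-\Delta v_V+Vv_V=f$. Then $v_V\ge v_1>0$ in $D$, and these functions are bounded in $W^{2,2n}(D)$. The map
\[
z\mapsto v_V,\qquad V=\min\{1,|\nabla z|/z\},
\]
sends the closed convex set $\{z\in C^1(\overline D):z\ge v_1\}$ into a compact subset of itself. It is continuous by dominated convergence. Schauder's theorem provides a fixed point $v$. It solves \eqref{nl}, and it belongs to $C^2(\overline D)$ by elliptic regularity.

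Let $w=|\nabla v|$ and consider the outgoing flux
\[
\Phi=-\int_{\partial D}\partial_{\mathbf n}v=1-\int_D\min\{v,w\}\ge0.
\]
Take a Lipschitz function $0\le\theta\le1$ supported in $\{R/4<d(x,\cdot)<R\}$, equal to $1$ on $\{R/2\le d(x,\cdot)\le3R/4\}$, with $|\nabla\theta|\le5$. Put $S=\int\theta w$. Since $\int_D\min\{v,w\}\le1$, Lemma \ref{L:cubic} with $\eta=\theta^{3/2}$ gives $\int\theta^3w^3/v^2\le C(1+S)$. By H\"older's inequality,
\[
S\le\int_{\{w\le v\}}w+\Big(\int\theta^3\frac{w^3}{v^2}\Big)^{1/3}\Big(\int_{\{w>v\}}v\Big)^{2/3}\le1+C(1+S)^{1/3}.
\]
Hence $S\le C$. Next let $0\le\zeta\le1$ equal $1$ on $B(x,R/2)$ and vanish outside $B(x,3R/4)$, with $|\nabla\zeta|\le4/R$. Testing \eqref{nl} with $\zeta$ gives
\[
\Phi\le\int\langle\nabla\zeta,\nabla v\rangle\le\frac{4S}R\le\frac CR.
\]
Let $\tau_D$ be the exit time from $D$. The function $h(y)=\mathbb E_ye^{-\tau_D}$ satisfies $\Delta h=h$ in $D$ and $h=1$ on $\partial D$. By Green's formula,
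\[
\int hf=\Phi-\int_Dh\big(v-\min\{v,w\}\big)\le\frac CR.
\]
Letting $f$ tend to the Dirac mass at $x$ proves \eqref{exit}.

By \eqref{exit} and scaling, there is $R_0=R_0(n,\gamma)$ such that
\[
\mathbb E_ye^{-\lambda\tau(y,R_0/\sqrt\lambda)}\le e^{-1},\qquad y\in\M,\ \lambda>0.
\]
We conclude by a standard iteration. To leave $B(x,r)$, a path must successively leave $\lfloor r\sqrt\lambda/R_0\rfloor$ such balls. The strong Markov property gives
\[
\mathbb P_x(\tau(x,r)\le t)\le e^{\lambda t}\,\mathbb E_xe^{-\lambda\tau(x,r)}\le\exp\big(1+\lambda t-r\sqrt\lambda/R_0\big).
\]
The choice $\sqrt\lambda=r/(2R_0t)$ proves the theorem.
\end{proof}

\section{Volume comparison and doubling}

Let $\gamma>0$ and let $u$ be a smooth positive solution of \eqref{u}. We define $\Omega_u(x,r)$ as the set of points joined to $x$ by a minimizing geodesic of $u^{2\gamma}g$ whose $g$-length is less than $r$. The metric $u^{2\gamma}g$ need not be complete. Clearly $\Omega_u(x,r)\subset B(x,r)$, with equality when $u$ is constant.

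\begin{theorem}\label{T:vol}
Let $0<\gamma<\gamma_n$, and let $\beta$ be the larger root of
\[
\frac{\beta^2}{n-1}-\beta=\frac\gamma4(\beta-1)^2.
\]
There is $C=C(n,\gamma)$, independent of $u$, such that
\[
\mu(\Omega_u(x,R))\le C\Big(\frac Rr\Big)^{1+\beta}\mu(\Omega_u(x,r)),\qquad x\in\M,\ 0<r\le R.
\]
\end{theorem}

The exponent $1+\beta$ tends to $n$ as $\gamma\to0$. Geodesics of $u^{2\gamma}g$ were used for diameter bounds by Shen and Ye \cite{SY}, and the quadratic form $Q$ below is familiar from such arguments.

\begin{proof}
Let $f=\gamma\ln u$. Parametrize the geodesics of $e^{2f}g$ issuing from $x$ by $g$-arclength $s$. Let $L(\vartheta)\in(0,\infty]$ be the time up to which the one with direction $\vartheta$ minimizes. The polar coordinates $(s,\vartheta)$ are injective and nonsingular for $0<s<L(\vartheta)$, and the graph of $L$ is a null set. If $J$ denotes the density of $\mu$ in these coordinates, then
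\[
\mu(\Omega_u(x,r))=\int_{\mathbb S^m}\int_0^{\min\{r,L(\vartheta)\}}J(s,\vartheta)\,ds\,d\vartheta.
\]
So it suffices to prove, for fixed $\vartheta$ and $0<r\le R\le L(\vartheta)$, that
\begin{equation}\label{1d}
\int_0^RJ\,ds\le C(R/r)^{1+\beta}\int_0^rJ\,ds.
\end{equation}

Let $\nu=\partial_s$ and $k=\dv\nu=J'/J$. By Gauss' lemma $e^f\nu$ is locally a gradient. Hence $\nabla_\nu\nu=\nabla f-f'\nu$ and $\operatorname{tr}(\nabla\nu)^2\ge k^2/m$. We also have
\[
k'=\dv(\nabla_\nu\nu)-\operatorname{tr}(\nabla\nu)^2-\Ric(\nu,\nu),\qquad\Delta f\le\rho-|\nabla f|^2/\gamma.
\]
Thus $h=k+f'$ satisfies
\[
h'\le-Q(k,f'),\qquad Q(a,b)=\frac{a^2}m+ab+\frac{b^2}\gamma.
\]
Since $\gamma<4/m$, the form $Q$ is positive definite, and $h'\le-ch^2$ on $(0,R)$. It follows that $\sigma|h|\le C$, where $\sigma=\min\{s,R-s\}$.

Let $\beta_\pm$ be the maximum of $a$ on the solid ellipse $\{Q(a,b)\le\pm(a+b)\}$. Minimizing in $b$ shows that $\beta_\pm$ is the larger root of $a^2/m\mp a=\gamma(a\mp1)^2/4$. Hence $\beta_+=\beta$, and $0\le\beta_-<1$ because $\gamma<n/m$. By concavity, the Lagrange multipliers $\Lambda_\pm>0$ satisfy
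\[
a+\Lambda_\pm\big(\pm(a+b)-Q(a,b)\big)\le\beta_\pm,\qquad(a,b)\in\R^2.
\]
Taking $(a,b)=(\sigma k,\sigma f')$ we find
\[
(\ln J+\Lambda_\pm\sigma h)'\le\beta_\pm/\sigma,
\]
with the upper sign on $(0,R/2)$ and the lower sign on $(R/2,R)$. Therefore
\begin{align*}
J(s_2)&\le C(s_2/s_1)^\beta J(s_1),&&0<s_1\le s_2\le R/2,\\
J(s)&\le C\big(R/(R-s)\big)^{\beta_-}J(R/2),&&R/2\le s<R.
\end{align*}
As $\beta_-<1$, these give $\int_{R/2}^RJ\,ds\le CRJ(R/2)\le C\int_0^{R/2}J\,ds$. This proves \eqref{1d} for $r\ge R/2$. For $r<R/2$ we use in addition the first bound with $s_2=Rs_1/(2r)$.
\end{proof}

The theorem fails at $\gamma=\gamma_n$. For $\gamma=4/m$, take hyperbolic space and the positive solution of $\Delta u=-m^2u/4$ which is radial about $x$. Then $\Omega_u(x,r)=B(x,r)$.

For $\gamma=n/m$, take the cusp of Section \ref{SS:opt}. Lower $\rho$ slightly inside the cap to a smooth radial function $\tilde\rho$ for which the form remains nonnegative. The regular radial solution of $\gamma\Delta u=\tilde\rho u$ is positive, so $u=s(c_1+c_2\ln s)$ for $s\ge1$, with $c_1>0$ and $c_2\ge0$. Hence $u^{2\gamma}g$ is complete, and its warping function increases for $s\ge1$. Along a minimizing geodesic, $s$ then has no local maximum in $\{s>1\}$, and the angle travelled is at most $\pi$. If $s(x)=L$ is large, it follows that $\Omega_u(x,3L)\supset\{s\le L\}$. The volume of this set grows like $\ln L$, while $\mu(B(x,L/2))$ remains bounded.

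\medskip
We now consider geodesic balls. The proof of \eqref{D} in \cite{BG} combines three properties of $p(x,x,t)$: a lower bound, an upper bound, and doubling in time. Two of them follow from \eqref{S} alone.

\begin{theorem}\label{T:diag}
Assume \eqref{S} with $\gamma<\gamma_n$. For a suitable $N=N(n,\gamma)$, the function $t^{N/2}p(x,x,t)$ is nondecreasing, and
\begin{equation}\label{lb}
p(x,x,4r^2)\ge\frac c{\mu(B(x,r))}.
\end{equation}
Consequently, if $p(x,x,t)\le\Lambda/\mu(B(x,\sqrt t))$ for all $t>0$, then $\mu(B(x,2r))\le C\Lambda\,\mu(B(x,r))$ for all $r>0$.
\end{theorem}

\begin{proof}
Let $\phi$ and $f=\phi^2$ be as in Lemma \ref{L:H}. Jensen's inequality for the probability measure $f\,p(y,\cdot,t)\,d\mu/P_tf(y)$ gives
\[
2P_tf\,\ln\frac{P_t\phi}{P_tf}\ge-P_t(f\ln f).
\]
Using Jensen's inequality again, and stochastic completeness,
\[
\ln\|P_t\phi\|_2^2\ge\int P_tf\,\ln\frac{(P_t\phi)^2}{P_tf}\ge H(f)-H(P_tf).
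\]
By \eqref{H} we conclude that
\begin{equation}\label{L2}
-\ln\|P_t\phi\|_2^2\le C+C\ln\big(1+t\|\nabla\phi\|_2^2\big).
\end{equation}
By density this holds for every nonnegative $\phi\in W^{1,2}(\M)$ with $\|\phi\|_2=1$.

Let $\lambda(t)=\|\nabla p_t\|_2^2/\|p_t\|_2^2=-\frac12\frac d{dt}\ln p(x,x,2t)$ and $a(t)=t\lambda(t)$. The function $\lambda$ is nonincreasing by the spectral theorem. Hence \eqref{L2} with $\phi=p_t/\|p_t\|_2$ gives
\[
a(2t)\le\ln\frac{p(x,x,2t)}{p(x,x,4t)}\le C+C\ln(1+a(t))\le C+\tfrac12a(t).
\]
The logarithm of the quotient tends to $\frac n2\ln2$ as $t\to0$, so $a$ is bounded near $0$. Iteration gives $a\le C$ on $(0,\infty)$, which is the asserted monotonicity. Together with \eqref{CS} and Theorem \ref{T:ball} it yields \eqref{lb}. The last assertion follows by taking $t=4r^2$.
\end{proof}

The third property does not follow from \eqref{S}. The reason is that a curve can be made very short at an arbitrarily small cost in $\gamma$.

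\begin{proposition}\label{P:no}
For every $n\ge3$ and $\gamma>0$ there are metrics on $\mathbb S^n$ which satisfy \eqref{S} and have arbitrarily large constants in \eqref{D}.
\end{proposition}

\begin{proof}
Write the round metric as $g_0=ds^2+\cos^2s\,dz^2+\sin^2s\,g_{\mathbb S^{n-2}}$, with $0\le s\le\pi/2$ and $z\in\R/2\pi\mathbb Z$. Fix a smooth nondecreasing $\theta$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $j\ge1$ put
\[
\omega(s)=-\ve j\,\theta\big(j^{-1}\ln\ln(1/s)\big)\quad(s<1/e),\qquad\omega(s)=0\quad(s\ge1/e),
\]
and
\[
g=e^{2\omega}(ds^2+\cos^2s\,dz^2)+e^{-2\ve j}\sin^2s\,g_{\mathbb S^{n-2}}.
\]
This metric is smooth, being a multiple of $g_0$ near $s=0$. By the warped product formulas, its Ricci eigenvalues multiplied by $e^{2\omega}$ are
\begin{gather*}
m-\Delta_0\omega,\qquad m-\Delta_0\omega+2(n-2)\omega'\cot s,\\
2+(n-3)\frac{e^{2\omega+2\ve j}-\cos^2s}{\sin^2s}.
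\end{gather*}
Since $\omega'\ge0$ and $\omega\ge-\ve j$, we have $e^{2\omega}\rho\ge m-|\Delta_0\omega|$. Differentiation in the variable $\ln(1/s)$ shows that, uniformly in $j$,
\[
|\Delta_0\omega|\le C\ve W,\qquad W=s^{-2}\big((\ln s)^{-2}+n-3\big)\mathbf 1_{\{s<1/e\}}.
\]
The circle $\{s=0\}$ has codimension $n-1$. Hardy's inequality, in its logarithmic form if $n=3$, gives $\int W\phi^2d\mu_0\le C\int(\phi'^2+\phi^2)d\mu_0$ for $\phi=\phi(s)$. If $\ve=\ve(n,\gamma)$ is small, it follows that
\[
\int(\gamma|\nabla\phi|^2+\rho\phi^2)d\mu=e^{-(n-2)\ve j}\int(\gamma\phi'^2+e^{2\omega}\rho\phi^2)d\mu_0\ge0.
\]
The first eigenfunction of $-\gamma\Delta+\rho$ is invariant under isometries, so it depends only on $s$. Hence \eqref{S} holds.

Fix a small $r>0$ and a point $x$ with $s(x)=r$. As $j\to\infty$, the length of the circle $\{s=0\}$ tends to $0$, and the support of $\omega$ shrinks to this circle. For large $j$ we therefore have
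\[
B(x,3r)\supset\{s<r\},\qquad B(x,r/2)\subset\{r/2<s<3r/2,\ |z-z(x)|<r\}.
\]
The ratio of the volumes of these two balls is at least $c/r$, and $r$ is arbitrarily small.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APX} G. Antonelli, M. Pozzetta, K. Xu, \emph{A sharp spectral splitting theorem}, preprint (2024).
\bibitem{AX} G. Antonelli, K. Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.
\bibitem{BBG} F. Baudoin, M. Bonnefont, N. Garofalo, \emph{A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality}, Math. Ann. 358 (2014).
\bibitem{BG} F. Baudoin, N. Garofalo, \emph{Perelman's entropy and doubling property on Riemannian manifolds}, J. Geom. Anal. 21 (2011).
\bibitem{C} G. Carron, \emph{Geometric inequalities for manifolds with Ricci curvature in the Kato class}, arXiv:1612.03027.
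\bibitem{CMT} G. Carron, I. Mondello, D. Tewodrose, \emph{Kato meets Bakry--\'Emery}, arXiv:2305.07428.
\bibitem{CR} G. Carron, C. Rose, \emph{Geometric and spectral estimates based on spectral Ricci curvature assumptions}, arXiv:1808.06965.
\bibitem{CMMR} G. Catino, L. Mari, P. Mastrolia, A. Roncoroni, \emph{Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces}, preprint (2024).
\bibitem{CY} J. Cheeger, S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981).
\bibitem{FS} D. Fischer-Colbrie, R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981).
\bibitem{G} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13 (1963).
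\bibitem{J} X. Jin, \emph{Conformal Ricci curvature and spectral estimates}, arXiv:2609.02104.
\bibitem{LW} P. Li, J. Wang, \emph{Weighted Poincar\'e inequality and rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).
\bibitem{Ni} L. Ni, \emph{The entropy formula for linear heat equation}, J. Geom. Anal. 14 (2004).
\bibitem{PW} P. Petersen, G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997).
\bibitem{SY} Y. Shen, R. Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. 85 (1996).
\bibitem{X} K. Xu, \emph{On closed surfaces with nonnegative curvature in the spectral sense}, preprint (2022).
\end{thebibliography}

\end{document}
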